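\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{formula}[theorem]{Formula}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\defeq}{\stackrel{\rm def}{=}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\tP}{\widetilde{\mathfrak{P}}}
\newcommand{\tN}{\widetilde{\mathfrak{N}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\biggl(\begin{array}{c}#3\\#4\end{array}\!\biggm|#5\,\biggr)}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hbox{}\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{\bf On Percolation Crossing Formulas in a Triangle:\\
A Proof by the Maximum Principle}
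\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maier showed that in an equilateral triangle, Watts's formula for the
four-way crossing probability of critical percolation reduces to a linear
function plus a multiple of the logarithm of the equianharmonic
Weierstrass sigma function. A short proof of this result is given. The
difference between the two expressions is shown to have an imaginary part
that is affine along each edge and zero at each vertex, so that by the
maximum principle it is constant. No differential equation for the
crossing probability and no tabulated value of an elliptic function is
needed. Maier's triangular forms of the two formulas of Cardy and of
Schramm's formula are also proved, as are his exact values for a square.
\end{abstract}

\section{Introduction}

The crossing probabilities of critical planar percolation are expected to
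have conformally invariant scaling limits, and several explicit formulas
for these limits are known. In a domain whose boundary is divided into
four arcs, Cardy's formula~\cite{Cardy92} gives the probability $\Pp_h$
that two specified opposite arcs are joined by a cluster, and Watts's
formula~\cite{Watts} gives the probability $\Pp_{hv}$ that one cluster
joins all four. A second formula of Cardy~\cite{Cardy00,Cardy01} gives the
mean number $\Nn_h$ of crossing clusters. For site percolation on the
triangular lattice, all three are now theorems; see Smirnov~\cite{Smirnov}
for the first, Dub\'edat~\cite{Dub06} and Sheffield and Wilson~\cite{SW}
for the second, and Hongler and Smirnov~\cite{HS} for the third.

In the half plane these formulas are hypergeometric. Carleson observed
that the first becomes linear in an equilateral triangle $\triangle ABC$,
if the four marked points are the vertices and a point $w$ of the edge~$BC$
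(see \cite[sec.~7.2]{Cardy01}). Maier~\cite{Maier} found the triangular
forms of the other two. His main result (Proposition~4.2 of the arXiv
version) is that Watts's formula becomes
\begin{equation}
\label{eq:main}
\tP_{hv}(w)=-\frac{3\sqrt3}{\pi}\Log\sigma(w)
+\frac32\,\frac{w}{\omega_2}-\frac12\,.
\end{equation}
Here $\sigma$ is the Weierstrass sigma function with invariants $g_2=0$,
$g_3=1$, $\Log$ is the principal logarithm, and
\begin{equation}
\label{eq:vertices}
\omega_2\defeq\frac{\Gamma(1/3)^3}{4\pi},\qquad
A\defeq0,\qquad
B\defeq\Bigl(1-\frac{i}{\sqrt3}\Bigr)\omega_2,\qquad
C\defeq\overline B.
\end{equation}
Maier's proof transfers a third-order Fuchsian equation from the half
plane to the triangle, follows its characteristic exponents, and
integrates it. The constants of integration are fixed by the symmetry and
endpoint behavior expected of a crossing probability, together with
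tabulated values of the Weierstrass zeta and sigma
functions~\cite[sec.~18.13]{AS}.

In this paper we deduce (\ref{eq:main}) from a simple observation: a
harmonic function that is continuous on a closed triangle, affine along
each edge, and zero at the vertices, is zero. Watts's series is a
logarithmic potential of Cardy's distribution, so its imaginary part on
the boundary is given by Cardy's formula, and is affine along each edge.
The imaginary part of $\log\sigma$ is also affine along each edge. Only
the three vertices then remain to be inspected. The Fuchsian equation and
its exponents are not used. The symmetry of $\Pp_{hv}$ and the values of
$\sigma$ at $B$ and~$C$ become consequences of the proof.

Two of the ingredients have precedents. In studying reflected Brownian
motion in a triangle, Dub\'edat~\cite[secs.~4--5]{Dub04} obtained the
derivative of Watts's series from a Poisson integral of data that are
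linear on one edge. This amounts to a differentiated form of our
equation~(\ref{eq:watts}) and of the boundary values in
Lemma~\ref{lem:potential}. Also, the identification of a percolation
observable from its boundary values is due to Smirnov~\cite{Smirnov}, and
Hongler and Smirnov~\cite{HS} used imaginary parts for this purpose. What
appears to be new is the comparison with $\log\sigma$, which yields
(\ref{eq:main}) with all its constants. Other treatments of Watts's
formula include the modular one of Kleban and Zagier~\cite{KZ} and the
double integrals of Simmons, Kleban, and Ziff~\cite{SKZ}.

As in~\cite{Maier}, the half-plane formulas are the starting point. What
we prove are identities between explicit functions, which describe
percolation whenever those formulas and conformal invariance hold.
Section~\ref{sec:formulas} states the formulas and writes them as
integrals. Section~\ref{sec:maps} introduces the conformal map and
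computes the two sets of boundary values. Section~\ref{sec:results} proves
(\ref{eq:main}) and Maier's other three restatements. An appendix lists
the textbook facts that are used.

\section{Crossing Formulas as Integrals}
\label{sec:formulas}

Let $\HH$ be the upper half plane, with marked boundary points
$0,z,1,\infty$, where $0\le z\le1$. The functions $\Pp_h(z)$ and
$\Nn_h(z)$ refer to crossings from $[0,z]$ to $[1,\infty]$. Define a
probability measure on $[0,1]$ by
\[
d\mu(t)\defeq\beta^{-1}[t(1-t)]^{-2/3}\,dt,\qquad
\beta\defeq\frac{\Gamma(1/3)^2}{\Gamma(2/3)}=2\sqrt3\,\omega_2 .
\]
It is invariant under $t\mapsto1-t$, and by Euler's beta integral its
$m$th moment is $(1/3)_m/(2/3)_m$. Let
\begin{equation}
\label{eq:Lambda}
\Lambda(z)\defeq\int_0^1\log(1-zt)\,d\mu(t).
\end{equation}
In each formula below, the first equality is the published one, and serves
as the definition of the function on its left.

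\begin{formula}[{\rm Cardy~\cite{Cardy92}}]
\label{form:cardy}
For $0\le z\le1$,
\begin{equation}
\label{eq:cardy}
\Pp_h(z)=\frac3\beta\,z^{1/3}\,\hyp21{1/3,\,2/3}{4/3}{z}=\mu([0,z]).
\end{equation}
\end{formula}

\begin{formula}[{\rm Watts~\cite{Watts}}]
\label{form:watts}
For $0\le z\le1$,
\begin{equation}
\label{eq:watts}
\Pp_h(z)-\Pp_{hv}(z)=\frac{\sqrt3}{2\pi}\,z\,\hyp32{1,\,1,\,4/3}{2,\,5/3}{z}
=-\frac{\sqrt3}{\pi}\,\Lambda(z).
\end{equation}
\end{formula}

\noindent
The second equality in (\ref{eq:cardy}) follows by integrating the
binomial series of $(1-t)^{-2/3}$ against $t^{-2/3}$. The second equality
in (\ref{eq:watts}) follows by expanding the logarithm
in~(\ref{eq:Lambda}):
\[
-2\Lambda(z)=2\sum_{m\ge1}\frac{(1/3)_m}{(2/3)_m}\,\frac{z^m}{m}
=z\sum_{k\ge0}\frac{(4/3)_k}{(5/3)_k}\,\frac{z^k}{k+1},
\]
and the last sum is the ${}_3F_2$ series.

\begin{formula}[{\rm Cardy~\cite{Cardy00,Cardy01}, as written in~\cite{Maier}}]
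\label{form:number}
For $0\le z<1$,
\[
\Nn_h(z)=\frac12-\frac{\sqrt3}{4\pi}\left[\log(1-z)
+(1-z)\,\hyp32{1,\,1,\,4/3}{2,\,5/3}{1-z}\right].
\]
\end{formula}

The last formula concerns an interior point. Declare the boundary segment
$[-\infty,z]$ open, and let $\Pp_{\it surr}(z)$ be the probability that
the hull of its cluster surrounds~$i$.

\begin{formula}[{\rm Schramm~\cite{Schramm}}]
\label{form:schramm}
With $c\defeq\Gamma(2/3)/(\sqrt\pi\,\Gamma(1/6))$, for $z\in\mathbb R$,
\[
\Pp_{\it surr}(z)=\frac12+c\,z\,\hyp21{1/2,\,2/3}{3/2}{-z^2}
=c\int_{-\infty}^z\frac{dt}{(1+t^2)^{2/3}}.
\]
\end{formula}

\noindent
Here the second equality follows from the binomial series and analytic
continuation, since the integral over $\mathbb R$ is a beta integral equal
to~$1/c$.

\section{Conformal Maps and Boundary Values}
\label{sec:maps}

Let $T$ be the closed triangle with the vertices~(\ref{eq:vertices}).
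Since $C-B=i\beta/3$, the Schwarz--Christoffel integral
\begin{equation}
\label{eq:SC}
s(z)\defeq B+\frac i3\int_0^z[t(1-t)]^{-2/3}\,dt,
\end{equation}
with integrand positive on $(0,1)$, is a homeomorphism of
$\overline\HH\cup\{\infty\}$ onto~$T$ that is conformal on $\HH$ and takes
$\infty,0,1$ to $A,B,C$. Let $S$ be its inverse.

We recall the classical expression for $S$ in terms of the equianharmonic
$\wp$-function. Let $p$ be the cube root of $S(1-S)$ that is positive on
the open edge~$BC$. By~(\ref{eq:SC}), $S'=-3ip^2$. Differentiating
$p^3=S(1-S)$ then gives $p'=i(2S-1)$, so $(p')^2=4p^3-1$. As $p$ tends to
infinity at $A=0$, it equals~$\wp$. Hence
\begin{equation}
\label{eq:S}
S=\frac12+\frac{\wp'}{2i},\qquad
\wp=\frac{(S')^2}{9\,S(S-1)}.
\end{equation}
In particular, $A$ is the only pole of $\wp$ in~$T$, and the only zero
of~$\sigma$ there. Let $\ell$ be the branch of $\log\sigma$ on
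$T\setminus\{A\}$ with $\ell(w)=\Log w+O(w^2)$ as $w\to A$.

A function on an edge will be called \emph{affine} if it is a polynomial
of degree at most one in arc length. In the next two lemmas the vertex $A$
is excluded from the edges.

\begin{lemma}
\label{lem:sigma}
$\Im\ell$ is affine on each edge of~$T$. It equals $-\pi/6$ on $AB$ and
$\pi/6$ on~$CA$. Consequently $\ell=\Log\sigma$ on~$BC$.
\end{lemma}
\begin{proof}
Parametrize an open edge by $w=w_0+\tau x$, with $x$ real. Since $S$ is
real on the edge, (\ref{eq:S}) shows that
\[
\frac{d^2\ell}{dx^2}=-\tau^2\wp=\frac{(dS/dx)^2}{9\,S(1-S)}
\]
is real. So $\Im\ell$ is affine. On $AB$ and $CA$ it is
$\mp\pi/6+O(|w|^2)$, and is therefore constant. On $BC$ it then lies
between $-\pi/6$ and~$\pi/6$.
\end{proof}

Extend $\Lambda$ to $\overline\HH$ by (\ref{eq:Lambda}), taking
$\arg(1-zt)\in[-\pi,0]$. It is holomorphic on~$\HH$.

\begin{lemma}
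\label{lem:potential}
$\Im\Lambda(S(w))$ is zero on $AB$ and $BC$, and affine on~$CA$. Moreover,
$\Lambda$ is continuous on $\overline\HH$, and
$\Lambda(z)-\Log z\to\Lambda(1)-i\pi$ as $z\to\infty$ in~$\overline\HH$.
\end{lemma}
\begin{proof}
For real $z\le1$ the integrand in (\ref{eq:Lambda}) is real. For $z>1$,
the substitution $t=1/x$ and (\ref{eq:SC}) give
\[
\Im\Lambda(z)=-\pi\mu([1/z,1])
=-\frac\pi\beta\int_1^z[x(x-1)]^{-2/3}\,dx
=-\frac{3\pi}{\beta}\,|s(z)-C|.
\]
This proves the first assertion. Continuity at $z=0$ is clear. For
$z\ne0$,
\[
\Lambda(z)-\Log z=\int_0^1\log(u-t)\,d\mu(t),\qquad
u=1/z,\quad \arg(u-t)\in[-\pi,0].
\]
The integral is continuous in $u$ on the closed lower half plane, by
uniform integrability. (The density of $\mu$ lies in $L^{4/3}$, so by
H\"older's inequality the integrands are bounded in $L^2(\mu)$ when $u$ is
bounded.) At $u=0$ it equals $\int\log t\,d\mu-i\pi$, which is
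$\Lambda(1)-i\pi$ by the symmetry of~$\mu$.
\end{proof}

\section{The Formulas in Triangular Domains}
\label{sec:results}

For $w\in BC$ let $\tP_h(w)\defeq\Pp_h(S(w))$, and define $\tP_{hv}$ and
$\tN_h$ likewise. Under conformal invariance, these are the crossing
functions of $T$ with boundary arcs $AB$, $Bw$, $wC$,~$CA$, the first and
third functions referring to crossings from $Bw$ to~$CA$.
Propositions~\ref{prop:cardy}--\ref{prop:schramm} are the four
restatements of~\cite{Maier}.

\begin{proposition}[Cardy's formula in a triangle; Carleson]
\label{prop:cardy}
For $w\in BC$, $\tP_h(w)=(w-B)/(C-B)$.
\end{proposition}
\begin{proof}
By (\ref{eq:cardy}) and (\ref{eq:SC}), $s(z)=B+(C-B)\,\Pp_h(z)$ on
$[0,1]$.
\end{proof}

\begin{proposition}[Watts's formula in a triangle]
\label{prop:watts}
$\tP_{hv}$ is the restriction to $BC$ of the analytic function
\[
-\frac{3\sqrt3}{\pi}\Log\sigma(w)+\frac32\,\frac{w}{\omega_2}-\frac12\,,
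\]
whose second derivative is $(3\sqrt3/\pi)\,\wp(w)$. As $w\to B$,
\[
\tP_h(w)-\tP_{hv}(w)\sim\frac{\sqrt3\,i}{2\pi}\,(w-B)^3 .
\]
\end{proposition}
\begin{proof}
The function
\[
G(w)\defeq\frac{w-B}{C-B}
+\frac{\sqrt3}{\pi}\bigl[\Lambda(S(w))+3\ell(w)\bigr]
-\frac32\,\frac{w}{\omega_2}
\]
is continuous on $T\setminus\{A\}$ and holomorphic in the interior. By
(\ref{eq:watts}), Lemma~\ref{lem:sigma}, and Proposition~\ref{prop:cardy},
\begin{equation}
\label{eq:G}
G(w)=\tP_{hv}(w)+\frac{3\sqrt3}{\pi}\Log\sigma(w)
-\frac32\,\frac{w}{\omega_2},\qquad w\in BC.
\end{equation}
So it must be shown that $G=-1/2$.

As $w\to A$, (\ref{eq:S}) gives $S(w)\sim i/w^3$. Since
$0\le\arg S\le\pi$ and $|\arg w|\le\pi/6$, it follows that
$\Log S(w)+3\ell(w)\to i\pi/2$. By Lemma~\ref{lem:potential}, $G$
therefore extends continuously to~$A$, with the real value
\begin{equation}
\label{eq:GA}
G(A)=e^{i\pi/3}+\frac{\sqrt3}{\pi}\Bigl[\Lambda(1)-\frac{i\pi}2\Bigr]
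=\frac12+\frac{\sqrt3}{\pi}\Lambda(1)=\Pp_{hv}(1)-\frac12\,.
\end{equation}
The values at $B$ and $C$ are real as well, since by (\ref{eq:G}) and
Lemma~\ref{lem:sigma} their imaginary parts are
\[
\mp\Bigl(\frac{3\sqrt3}{\pi}\cdot\frac\pi6-\frac32\cdot\frac1{\sqrt3}\Bigr)=0.
\]
By the two lemmas, $\Im G$ is affine on each edge. So it vanishes on
$\partial T$, and by the maximum principle on all of~$T$. Hence $G$ is
constant.

Since $C=\overline B$, we have $\Re C=\Re B$ and
$|\sigma(C)|=|\sigma(B)|$. By (\ref{eq:G}), the equality
$\Re G(C)=\Re G(B)$ thus says that $\Pp_{hv}(1)=\Pp_{hv}(0)=0$. Now
(\ref{eq:GA}) gives $G=-1/2$.

Finally, as $z\to0$ the difference (\ref{eq:watts}) is asymptotic to
$(\sqrt3/2\pi)z$, while $w-B\sim iz^{1/3}$ by~(\ref{eq:SC}). This gives
the behavior at~$B$.
\end{proof}

\noindent
{\it Remark.} Taking real parts yields the shorter form
\begin{equation}
\label{eq:real}
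\tP_{hv}(w)=1-\frac{3\sqrt3}{\pi}\log|\sigma(w)|,\qquad w\in BC.
\end{equation}
By the symmetry of $\mu$, the reflection $w\mapsto\overline w$ of $BC$
corresponds to $z\mapsto1-z$. So (\ref{eq:real}) proves that
$\Pp_{hv}(1-z)=\Pp_{hv}(z)$. Together with Lemma~\ref{lem:sigma}, it also
recovers the tabulated value $\sigma(C)=e^{\pi/(3\sqrt3)}e^{i\pi/6}$.

\begin{corollary}
\label{cor:square}
For a square, i.e., for $z=1/2$, the four-way crossing probability is
\[
\Pp_{hv}(1/2)=\frac14+\frac{\sqrt3}{4\pi}\,(3\log3-4\log2)\approx0.322.
\]
\end{corollary}
\begin{proof}
Let $\eta\defeq\pi/(2\sqrt3\,\omega_2)$. On $BC$ we have
$\overline w=2\omega_2-w$, and $\arg\sigma(w)=\eta\,\Im w$ by
Lemma~\ref{lem:sigma}. Therefore
\[
\sigma(2\omega_2-w)=e^{-2\eta(w-\omega_2)}\sigma(w)
\]
on $BC$, and hence everywhere. Differentiating at $w=0$ gives
$\sigma'(2\omega_2)=-e^{\pi/\sqrt3}$. At the midpoint $\omega_2$ of $BC$
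we have $S=1/2$, so $\wp=4^{-1/3}$, $\wp'=0$, and
$\wp''=6\cdot4^{-2/3}$. Differentiating the duplication formula
$\sigma(2w)=-\wp'(w)\sigma(w)^4$ at this point gives
$\sigma(\omega_2)^4=2^{4/3}e^{\pi/\sqrt3}/3$. Substitute this
in~(\ref{eq:real}).
\end{proof}

\begin{proposition}[Cardy's cluster formula in a triangle]
\label{prop:number}
For $0\le z<1$,
\begin{equation}
\label{eq:identity}
2\Nn_h(z)-\Pp_h(z)-\Pp_{hv}(z)=\frac{\sqrt3}{2\pi}\log\frac1{1-z}\,,
\end{equation}
and $\tN_h$ is the restriction to $BC\setminus\{C\}$ of the analytic
function
\[
-\frac{\sqrt3}{4\pi}\left\{6\Log\sigma(w)
+\Log\left[\frac12-\frac{\wp'(w)}{2i}\right]\right\}
+\frac{3-\sqrt3\,i}{4}\,\frac{w}{\omega_2}+\frac{\sqrt3\,i}{4}\,.
\]
\end{proposition}
\begin{proof}
The deduction is Maier's, with the symmetry of $\Pp_{hv}$ supplied by the
preceding remark. By Formulas \ref{form:watts} and~\ref{form:number},
\[
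2\Nn_h(z)+\frac{\sqrt3}{2\pi}\log(1-z)
=1-\Pp_h(1-z)+\Pp_{hv}(1-z)=\Pp_h(z)+\Pp_{hv}(z),
\]
which is (\ref{eq:identity}). Now substitute $1-z=1/2-\wp'(w)/(2i)$, the
expression (\ref{eq:main}), and
$\tP_h(w)=\frac12+\frac{\sqrt3\,i}{2}(1-w/\omega_2)$.
\end{proof}

\begin{corollary}
For a square, the mean number of crossing clusters is
\[
\Nn_h(1/2)=\frac38+\frac{\sqrt3}{8\pi}\,(3\log3-2\log2)\approx0.507.
\]
\end{corollary}
\begin{proof}
Put $z=1/2$ in (\ref{eq:identity}), and use $\Pp_h(1/2)=1/2$ and
Corollary~\ref{cor:square}.
\end{proof}

For Schramm's formula the domain is the isosceles triangle $T'$ with
vertices $A'=C$, $B'=0$, $C'=2\omega_2$, and angles $2\pi/3,\pi/6,\pi/6$.
Its two equal edges are glued together, which makes $A'$ an interior
point. For $w\in B'C'$ the segment $B'w$ is declared open, and
$\tP_{\it surr}(w)$ is the probability that the hull of its cluster
surrounds~$A'$.

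\begin{proposition}[Schramm's formula in a triangle]
\label{prop:schramm}
Under conformal invariance, Formula~\ref{form:schramm} becomes
$\tP_{\it surr}(w)=(w-B')/(C'-B')$.
\end{proposition}
\begin{proof}
As in~\cite{Maier}, we use the map $\wp'=i(2S-1)$. It takes the interior
of $T$ conformally onto the left half plane, commutes with conjugation,
and sends $\omega_2,C$ to $0,i$. So it takes the upper half of $T$ onto
the second quadrant, with the segments $\omega_2C$ and $CA$ going to
$[0,i]$ and $[i,i\infty]$. By Schwarz reflection in $\omega_2C$, it takes
the interior of $T'$ conformally onto $\HH\setminus[i,i\infty)$, and glued
points go to the same point of the slit. The vertex $A'$ goes to~$i$, and
the open edge $B'C'$ is mapped increasingly onto~$\mathbb R$. Hence
$\tP_{\it surr}(w)=\Pp_{\it surr}(\wp'(w))$.

On this edge $\wp$ is real, and with $z=\wp'(w)$ we have $1+z^2=4\wp^3$
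and $dz=6\wp^2\,dw$. So $(1+z^2)^{-2/3}dz$ is a constant multiple of~$dw$.
By Formula~\ref{form:schramm}, $\tP_{\it surr}$ is affine, with values $0$
at $B'$ and $1$ at~$C'$.
\end{proof}

\appendix

\section{Hypergeometric and Weierstrass Functions}

We write $(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$, and
\[
\hyp{q+1}{q}{a_1,\ldots,a_{q+1}}{b_1,\ldots,b_q}{z}
=\sum_{k\ge0}\frac{(a_1)_k\cdots(a_{q+1})_k}{(b_1)_k\cdots(b_q)_k}\,
\frac{z^k}{k!},
\]
continued analytically to $\mathbb C\setminus[1,\infty)$. The series in
(\ref{eq:cardy}) and (\ref{eq:watts}) have nonnegative terms on $[0,1]$,
so monotone convergence justifies their termwise integration, up to and
including $z=1$. The relation $\beta=2\sqrt3\,\omega_2$ is the reflection
formula $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$. For the Schwarz--Christoffel
formula, see~\cite[ch.~6]{Ahlfors}.

The following properties of the Weierstrass functions with $g_2=0$,
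$g_3=1$ are the only ones that were assumed; see~\cite[ch.~20]{WW}.
\begin{enumerate}
\item $\wp$ is meromorphic on $\mathbb C$, with $\wp(w)=w^{-2}+O(w^2)$ at
the origin. It satisfies $(\wp')^2=4\wp^3-1$, and hence $\wp''=6\wp^2$.
Every nonconstant analytic solution of the first equation is a translate
of~$\wp$, and every pole of $\wp$ is a period.
\item $\sigma$ is entire, with $\sigma(w)=w+O(w^3)$ and
$(\log\sigma)''=-\wp$. Its zeros are the poles of~$\wp$. Both $\sigma$ and
$\wp$ commute with complex conjugation, because $g_2,g_3$ are real.
\item $\sigma(2w)=-\wp'(w)\sigma(w)^4$. This was used only to compute the
values for a square.
\end{enumerate}

\end{document}
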